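\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcoro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf 1}

\title{A finitely generated amenable group with a stationary entropy gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated amenable group and a symmetric, finitely supported random walk on it with non-trivial Poisson boundary, such that every ergodic stationary action either preserves its measure or has Furstenberg entropy at least $1/6$. This answers a question of Bowen, Hartman and Tamuz.
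\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countable group and $\mu$ a probability measure whose support generates $\Gamma$ as a semigroup. A continuous action of $\Gamma$ on a compact space may have no invariant probability, but it always has a \emph{stationary} one, that is, a solution of $\mu*\eta=\eta$. Furstenberg \cite{F} measured the lack of invariance of $\eta$ by the entropy
$$h_\mu(\eta)=\sum_{g\in\Gamma}\mu(g)\int\log\frac{d\,g\eta}{d\eta}\;d\,g\eta .$$
It vanishes exactly when $\eta$ is invariant. If $\mu$ has finite Shannon entropy, the largest value of $h_\mu$ is the asymptotic entropy $h(\mu)$ of the random walk, and it is attained on the Poisson boundary \cite{KV}. The \emph{entropy realization problem} asks for the set of values of $h_\mu$ on ergodic stationary measures.

\paragraph{Entropy gaps.} The pair $(\Gamma,\mu)$ has an \emph{entropy gap} if this set contains positive numbers and they are bounded away from zero \cite{HT}. Nevo \cite{Ne} proved that property (T) forces a gap. In the other direction, Bowen \cite{Bo} showed that all of $[0,h(\mu)]$ is realized for the simple random walk on a free group. This was extended in \cite{HY,RGY,BZ1}. Hartman and Tamuz \cite{HT} excluded a gap for virtually free groups and for lamplighter groups.

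For ergodic actions that are merely nonsingular, a gap characterizes property (T) \cite{BHT1}, and without property (T) every positive value occurs \cite{Da}. For stationary actions, Bowen, Hartman and Tamuz found a non-amenable group without property (T) that has a gap \cite[Proposition 7.5]{BHT2}. They left open whether an amenable group can have one \cite[\S1.1.2]{BHT1}. To our knowledge no example was known, even with an infinitely generated group or an infinitely supported measure. We give one in which the generating set and the support are both finite.

\begin{mtheorem}
There is a group $\Gamma=L\rtimes\langle t\rangle$, with $L$ locally finite and $t$ of infinite order, which is generated by $t$ and a finite subgroup $G_0<L$ and has the following properties. Let $\mu=\frac12P_{G_0}+\frac14\delta_t+\frac14\delta_{t^{-1}}$, where $P_{G_0}$ is the uniform probability on $G_0$. Then:
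\begin{itemize}
\item $h(\mu)\geq1/3$, so the Poisson boundary of $(\Gamma,\mu)$ is non-trivial;
\item every ergodic $\mu$-stationary measure $\eta$ is either $\Gamma$-invariant or satisfies $h_\mu(\eta)\geq1/6$.
\end{itemize}
\end{mtheorem}

The group $\Gamma$ is elementary amenable. By \cite{Da} it has ergodic nonsingular actions of every positive entropy, so the gap is caused by stationarity alone. We do not determine which values in $[1/6,h(\mu)]$ occur. Since Poisson boundaries of quotients are ergodic stationary spaces, we also obtain:

\begin{mcoro}
In every quotient of $\Gamma$, the image of $\mu$ has asymptotic entropy either $0$ or at least $1/6$.
\end{mcoro}

\paragraph{The unrolling argument.} The plan of the proof loosely resembles Alvarez's work on harmonic measures of laminations with negatively curved leaves \cite{Al}. He lifts a harmonic measure by \emph{unrolling} its densities: each density is written as an integral of elementary ones, which are then handled separately. A Hopf argument gives the rigidity of the lift. We have no negative curvature and use none of his statements, but our proof has two analogous steps.
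\begin{itemize}
\item In Proposition \ref{criterion} we lift a stationary measure to the trajectories of the walk and unroll its conditional densities into indicator functions of level sets. The gap is thereby reduced to an estimate in the group algebra of $L$.
\item In Proposition \ref{hopf} we prove a Hopf argument inside finite subgroups of $L$: invariance along two transverse families of orbits gives invariance along a much larger group. Proposition \ref{induction} applies it at every scale and yields the required estimate.
\end{itemize}

Here is why the densities must be unrolled. Suppose that $T$ steps of the walk contract the non-invariant part of every $L^2$ function by $e^{-T}$. This says nothing about a density whose $L^2$ norm exceeds $e^T$, and we have no bound on that norm. However, if the entropy is $h$, the walk carries most of each level set of the density into a level set that is larger by a factor of only about $e^{hT}$. When $h$ is small, the contraction can therefore be used one level at a time.

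Several ingredients are borrowed. Making a locally finite group finitely generated by adding a shift goes back to B.~H. and H.~Neumann \cite{NN}; see \cite{BZ2} for related groups built to control random walks. Angles between subgroups are a standard tool for property (T) \cite{EJ}. Lemma \ref{angle} combines products of unipotent subgroups, as in \cite{No}, with the multiplicity argument of \cite{SX,BG}. Lemma \ref{generic} reproves a special case of the absence of mixed identities in $\mathrm{PGL}_2$ \cite{To}.

\section{Stationary measures and their lifts}

\subsection{The random walk}

\paragraph{Conventions.} Actions are Borel actions on standard Borel spaces. We write $|\alpha|$ for the mass of a finite measure and $\alpha\wedge\beta$ for the infimum of two measures. The operation $\wedge$ is superadditive. Finitely supported signed measures on a group are multiplied by convolution, and $\|\nu\|$ is the operator norm of $\nu$ in the regular representation. If $\nu$ is supported in a finite group, this is its largest norm in a unitary representation of that group. The uniform probability on a finite group $K$ is denoted by $P_K$. It acts as the orthogonal projection onto $K$-invariant vectors.

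In this section $\Gamma=L\rtimes\langle t\rangle$ is any group with $L$ locally finite and $t$ of infinite order, generated by $t$ and a finite subgroup $G_0<L$. The measure $\mu$ is as in the Main Theorem, and $\tau(g)=tgt^{-1}$.

\paragraph{Conditioning on the base.} Let $(w_i)$ be the $\mu$-random walk and $(z_i)$ its projection to $\Gamma/L=\Z$, which is a lazy simple random walk. Call step $i$ \emph{vertical} if $z_i=z_{i-1}$. Put $\lambda_i=P_{\tau^{z_i}(G_0)}$ for a vertical step and $\lambda_i=\delta_1$ otherwise. For an interval $I$ of steps, let $\lambda_I$ be the ordered product of the $\lambda_i$, $i\in I$. Given $(z_i)$, the law of $w_T$ is $\lambda_{(0,T]}t^{z_T}$. Hence every stationary measure satisfies
\begin{equation}\label{disint}
\eta=\E\big[\lambda_{(0,T]}t^{z_T}\eta\big].
\end{equation}

\paragraph{The lift.} A stationary measure is quasi-invariant, so it has a Poisson kernel $k(g,x)=(d\,g\eta/d\eta)(x)$. Choose $w_T$, and then a point $x$ with law $w_T\eta$. The cocycle relation and stationarity give $\E\log k(w_T,x)=Th_\mu(\eta)$. The negative part of $\log k(w_T,x)$ has expectation at most $1$, since $-u\log u\leq1$. By Markov's inequality,
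\begin{equation}\label{markov}
\Prob\big(k(w_T,x)>e^T\big)\leq h_\mu(\eta)+1/T .
\end{equation}

\subsection{Unrolling the densities}

\begin{lemma}\label{unroll}
Let a finite group $G$ act on $X$, let $H<G$, and let $\lambda$ be a probability on $G$ with $\|(1-P_H)\lambda\|\leq\delta$. For all probabilities $\zeta,\eta$ on $X$ and all $\Lambda\geq1$,
$$|\lambda\zeta\wedge P_H\lambda\zeta|\;\geq\;\sum_{g}\lambda(g)\,|g\zeta\wedge\Lambda\eta|-\delta\sqrt\Lambda .$$
\end{lemma}

\begin{proof}
Let $u$ and $f$ be the densities of $\zeta$ and $\eta$ with respect to the invariant measure $m=P_G(\zeta+\eta)$. For $s>0$ put $A_s=\{u>s\}$, $B_s=\{\Lambda f>s\}$ and $v_s=\lambda\one_{A_s}$. Then $\lambda u=\int_0^\infty v_s\,ds$, so
$$\min(\lambda u,P_H\lambda u)\geq\int_0^\infty\min(v_s,P_Hv_s)\,ds\geq\int_0^\infty\one_{B_s}\big(v_s-|(1-P_H)v_s|\big)\,ds .$$
Integrate against $m$. The first term on the right gives
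$$\sum_g\lambda(g)\int_0^\infty m(gA_s\cap B_s)\,ds=\sum_g\lambda(g)\,|g\zeta\wedge\Lambda\eta| .$$
By Cauchy--Schwarz, first in $X$ and then in $s$, the second is at most
$$\delta\int_0^\infty\sqrt{m(A_s)m(B_s)}\,ds\leq\delta\sqrt\Lambda .\qedhere$$
\end{proof}

Say that a sequence of finite subgroups $H_k$ \emph{exhausts} $L$ if each element of $L$ belongs to $H_k$ for all large $k$.

\begin{lemma}\label{invariance}
Let $(H_k)$ exhaust $L$ and let $\eta$ be an ergodic stationary measure. If $\limsup_k|\eta\wedge P_{H_k}\eta|>0$, then $\eta$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Consider the unitary Koopman representation on $L^2(\eta)$. The unit vector $u_k=(dP_{H_k}\eta/d\eta)^{1/2}$ is fixed by $H_k$, and $\langle u_k,1\rangle\geq|\eta\wedge P_{H_k}\eta|$. Some weak limit $u$ of the $u_k$ is therefore non-zero, and it is fixed by $L$. The measure $\alpha=\sum_{z\in\Z}2^{-|z|}t^z(u^2\eta)$ is finite, $L$-invariant and absolutely continuous. The set where its density is positive is $\Gamma$-invariant, so $\alpha$ is equivalent to $\eta$.

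The walk returns to $L$ almost surely. Let $\mu_L$ be the law of its first return. The support of $\mu_L$ contains every $\tau^z(G_0)$, so it generates $L$. For each Borel set $A$, the sequence $w_i\eta(A)$ is a bounded martingale, and optional stopping gives $\mu_L*\eta=\eta$. Thus $f=d\eta/d\alpha$ satisfies $\mu_L*f=f$. For $c>0$ we get $\mu_L*\min(f,c)\leq\min(f,c)$, with equality because both sides have the same integral. A vector of $L^2(\alpha)$ fixed by an average of unitary operators is fixed by each of them. So $f$ is $L$-invariant, and so is $\eta$.

Stationarity now reads $2\eta=t\eta+t^{-1}\eta$. The bounded function $z\mapsto t^z\eta(A)$ is then affine, hence constant.
\end{proof}

\begin{proposition}\label{criterion}
Suppose there are finite subgroups $H_k$ exhausting $L$ and integers $T_k\to\infty$ such that, for all large $k$, we have $|H_k|\geq e^{2T_k}$ and
\begin{equation}\label{good}
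\|(1-P_{H_k})\lambda_{(0,T_k]}\|\leq e^{-T_k}
\end{equation}
with probability at least $1/6$. Then both conclusions of the Main Theorem hold.
\end{proposition}

\begin{proof}
Write $T=T_k$ and $\lambda=\lambda_{(0,T]}$. When \eqref{good} holds, the $\ell^2$ norm of $\lambda$ is at most $e^{-T}+|H_k|^{-1/2}\leq2e^{-T}$, so its Shannon entropy is at least $2T-\log4$. Conditioning lowers entropy, so $w_T$ has entropy at least $(2T-\log4)/6$. Hence $h(\mu)\geq1/3$.

Let $\eta$ be ergodic and stationary. For each base trajectory satisfying \eqref{good}, apply Lemma \ref{unroll} with $\zeta=t^{z_T}\eta$, $\Lambda=e^T$, and $G$ the finite group generated by $H_k$ and the support of $\lambda$. Note that $|w\eta\wedge\Lambda\eta|\geq w\eta\{k(w,\cdot)\leq\Lambda\}$ for all $w\in\Gamma$. Averaging over these trajectories, and using \eqref{disint}, superadditivity and \eqref{markov}, we obtain
$$|\eta\wedge P_{H_k}\eta|\;\geq\;\tfrac16-h_\mu(\eta)-1/T-e^{-T/2}.$$
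If $h_\mu(\eta)<1/6$, Lemma \ref{invariance} shows that $\eta$ is invariant.
\end{proof}

\section{Transverse subgroups of finite linear groups}

\subsection{Classical facts}

In this section $q\geq4$ is a power of $2$ and $K=\SL_2(\F_q)$. We write $u^+(y)$ and $u^-(y)$ for the upper and lower unipotent matrices with parameter $y$. We use the following facts.
\begin{enumerate}
\item The group $K$ is simple and is generated by the $u^\pm(y)$. Its non-trivial irreducible representations have dimension at least $q-1$. Each automorphism of $K$ is an inner automorphism composed with a field automorphism \cite{St}.
\item If $d$ is prime, $K$ is maximal in $\SL_2(\F_{q^d})$ \cite{Di}. It is therefore its own normalizer. Its centralizer is trivial.
\item If finitely many surjections from a group onto non-abelian finite simple groups have distinct kernels, their product is surjective \cite{Ha}.
\item A non-zero polynomial of degree at most $n$ vanishes on a proportion at most $n/q$ of $\F_q^N$ \cite{Sc}.
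\item A system of $D$ equations of degree at most $n$ in $D$ unknowns has at most $n^D$ solutions at which its Jacobian is non-zero (B\'ezout's theorem, \cite[\S12.3]{Fu}).
\end{enumerate}

\subsection{The angle between two copies of $K$}

The next lemma plays the role that absolute continuity plays in the usual Hopf argument.

\begin{lemma}\label{angle}
Let $S=\prod_s\SL_2(\F_{q^{e_s}})$ be a finite product and put $D=3\sum_se_s$. Let $\alpha,\beta:K\to S$ be homomorphisms whose components are all either trivial or conjugate to the inclusion. Assume that $\alpha(K)$ and $\beta(K)$ generate $S$, and that $q\geq(10D)^{4D}$. Then
$$\|P_{\alpha(K)}P_{\beta(K)}-P_S\|\leq q^{-1/(16D^2)} .$$
\end{lemma}

\begin{proof}
Write $P=P_{\alpha(K)}$, $P'=P_{\beta(K)}$ and $m=2D^2$. Let $\pi$ be a non-trivial irreducible representation of $S$ and put $c=\|\pi(PP')\|$. Since $PP'P$ is self-adjoint,
$$c^{2m}=\|\pi(PP'P)^m\|\leq\|\pi(PP')^m\| .$$

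\emph{A polynomial model for $(PP')^m$.} View $S$ inside the $\F_q$-algebra $\prod_sM_2(\F_{q^{e_s}})$, and let $\mathfrak s$ be the $D$-dimensional subspace of tuples of traceless matrices. There are $X^\pm,Y^\pm\in\mathfrak s$ of square zero with $\alpha(u^\pm(y))=1+yX^\pm$ and $\beta(u^\pm(y))=1+yY^\pm$. Let $(X_i)$ be the sequence of period six that starts with $X^+,X^-,X^+,Y^+,Y^-,Y^+$. For $y\in\F_q^{6m}$ put
$$\Phi_i(y)=(1+y_1X_1)\cdots(1+y_iX_i),\qquad\Phi=\Phi_{6m}.$$
The map $(y_1,y_2,y_3)\mapsto u^+(y_1)u^-(y_2)u^+(y_3)$ is injective on $\{y_2\neq0\}$. It thus sends the uniform measure to a measure within $2/q$ of $P_K$ in $\ell^1$. So $(PP')^m$ is within $4m/q$ of the law of $\Phi(y)$ for uniform $y$.

\emph{The differential of $\Phi$.} We have $\partial_i\Phi=Z_i\Phi$, where $Z_i=\Phi_{i-1}X_i\Phi_{i-1}^{-1}$ is a polynomial of degree at most $12m$ with values in $\mathfrak s$. We claim that the $Z_i(y)$ span $\mathfrak s$ for some $y$.

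First, a subspace $W\subset\mathfrak s$ that contains the $X_i$ and is invariant under conjugation by $S$ equals $\mathfrak s$. Indeed, fix $s$. Some $X_i$ has a non-zero $s$-th component, so $W$ contains an element whose $s$-th component is the elementary matrix $E_{12}$. Conjugate this element by a diagonal matrix of the $s$-th factor and subtract. We find a non-zero multiple of $E_{12}$, supported on that factor alone. Every scalar is a square, so further conjugations give all multiples of $E_{12}$ and of $E_{21}$. Conjugating these by $u^-(1)$ gives the scalar matrices too. Together they span the traceless matrices of the factor.

Let $U$ be the set of all elements $1+yX_i$. It contains $1$ and generates $S$. The span of the conjugates of the $X_i$ by $U^n$ grows strictly with $n$ until it is invariant, so it equals $\mathfrak s$ for $n=D$. Each element of $U$ is the product over one period for suitable parameters. Now choose $y$ in rounds. Suppose that the periods chosen so far have product $g$ and that their $Z_i$ span a proper subspace. Pick $v\in U^D$ such that some $gvX_i(gv)^{-1}$ is outside this subspace. Use $D$ periods to write $v$, then one period with zero parameters. The span has increased. At most $D$ rounds are needed and $D(D+1)\leq m$, which proves the claim.

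\emph{Counting.} There is thus a set $I$ of $D$ indices for which $\Theta=\det(Z_i)_{i\in I}$ is a non-zero polynomial. By Fact 4 it vanishes with probability at most $12mD/q$. Fix $g\in S$ and the variables outside $I$. Then $\Phi(y)=g$ is a system of $4D/3$ equations over $\F_q$, of degree at most $D$, in $D$ unknowns. At a solution with $\Theta\neq0$, some $D$ of the equations have non-zero Jacobian. By Fact 5 there are at most $2^{2D}D^D$ such solutions.

Let $\sigma$ be the image under $\Phi$ of the uniform measure restricted to $\{\Theta\neq0\}$. Its atoms are at most $(4D)^Dq^{-D}$. Since $|S|\leq q^D$ and $\dim\pi\geq q-1$, the Plancherel formula gives
$$(q-1)\|\pi(\sigma)\|^2\leq|S|\sum_g\sigma(g)^2\leq(4D)^D .$$
Altogether,
$$c^{2m}\leq\frac{4m+12mD}q+\Big(\frac{(4D)^D}{q-1}\Big)^{1/2}\leq q^{-1/4}.\qedhere$$
\end{proof}

\subsection{Generic conjugators}

Let $J$ be a finite set. A \emph{word} of length $n$ is an expression
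$$c=g_0\gamma_{j_1}^{\epsilon_1}g_1\cdots\gamma_{j_n}^{\epsilon_n}g_n,\qquad g_i\in K,\quad j_i\in J,\quad\epsilon_i=\pm1,$$
in variables $(\gamma_j)_{j\in J}$. Its \emph{content} is the vector of $\Z^J$ formed by the exponent sums of the variables.

\begin{lemma}\label{generic}
Let $\ell\geq1$ and $d\geq22(\ell+1)$. Assume that $q>3\ell d$ and $q\geq|J|$. Then there are $\gamma_j\in\SL_2(\F_{q^d})$, $j\in J$, with the following property. If $c,c'$ are words of length at most $\ell$ with different contents, and $\sigma\in\mathrm{Gal}(\F_{q^d}/\F_q)$, then $c(\gamma)^\sigma\neq c'(\gamma)$.
\end{lemma}

\begin{proof}
We first show that a word with non-zero content is a non-constant function on $\SL_2(\overline\F_q)^J$. Keep one variable with non-zero exponent sum, set the others equal to $1$, and cancel. We get $g_0\gamma^{\epsilon_1}g_1\cdots\gamma^{\epsilon_n}g_n$ with $n\geq1$, where $g_i\neq1$ whenever $\epsilon_i=-\epsilon_{i+1}$. Substitute $\gamma=A\,\mathrm{diag}(u,u^{-1})B$. The coefficient of $u^n$ is a product of matrices of rank one. It is non-zero provided that, for $0<i<n$, the entry
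$$(Bg_iA)_{11},\quad(Bg_iB^{-1})_{12},\quad(A^{-1}g_iA)_{21}\quad\text{or}\quad(A^{-1}g_iB^{-1})_{22}$$
is non-zero, according as $(\epsilon_i,\epsilon_{i+1})$ is $(+,+)$, $(+,-)$, $(-,+)$ or $(-,-)$. The only scalar matrix in $K$ is $1$, so each of these entries is a non-zero function of $(A,B)$. As $\SL_2\times\SL_2$ is irreducible, they are simultaneously non-zero for some $(A,B)$. The word is then non-constant in $u$.

Now take $\gamma_j=u^+(x_j)u^-(y_j)u^+(x'_j)$ with independent uniform parameters in $\F_{q^d}$. This parametrization has Zariski dense image. So the entries of a word of length at most $\ell$ are polynomials of degree at most $3\ell$, and they are not all constant if the content is non-zero.

Fix $c,c',\sigma$. After exchanging $c$ and $c'$ if necessary, we may assume that $\sigma(x)=x^{q^i}$ with $0\leq i\leq d/2$. The equation $c^\sigma=c'$ is not a polynomial identity. For $i=0$, this is because $c'^{-1}c$ has non-zero content. For $i>0$ and $c$ non-constant, some entry of $c^\sigma$ has degree at least $q>3\ell$. If $c$ is constant, then $c'$ is not. By Fact 4, applied over $\F_{q^d}$, the equation holds with probability at most $3\ell q^{-d/2}$.

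There are at most $(2|J||K|)^{\ell+1}\leq q^{5(\ell+1)}$ words. The probability that some equation holds is therefore at most $3\ell d\,q^{10(\ell+1)-d/2}<1$.
\end{proof}

\section{The group}

\subsection{Construction}

\paragraph{Scales.} Fix a large integer $b$. The only condition on it appears in Lemma \ref{typical} and does not depend on the choices made below. Put $\rho=4^{-2^b}$, $n_0=T_0=1$ and, for $k\geq1$,
$$r_k=4^{b+k},\qquad n_k=r_k^3n_{k-1},\qquad m_k=r_k^2n_{k-1},\qquad T_k=(r_kn_{k-1})^2,$$
$$J_k=\{j\in\Z:\ r_k^2\leq j<r_k^3-r_k^2\}.$$
The interval $[0,n_k)$ is cut into \emph{cells} $[jn_{k-1},(j+1)n_{k-1})$. Those indexed by $J_k$ fill $[m_k,n_k-m_k)$. In time $T_k$ the base walk typically crosses many cells, but moves much less than the margin $m_k$. Note that $T_{k-1}$ divides $T_k$.

\paragraph{Fields.} Choose primes $d_k\in[200T_k,400T_k]$. Let $q_0$ be a power of $2$, and put $q_k=q_{k-1}^{d_k}$ and $G_k=\SL_2(\F_{q_k})$. Since $\log T_k$ grows quadratically in $k$, we have $T_1\cdots T_k/T_{k+1}^7\to\infty$. So we can take $q_0$ large enough that
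\begin{equation}\label{size}
\log q_k\geq10^8\,2^b\,T_{k+1}^7\qquad\text{for all }k\geq0 .
\end{equation}
For $k\geq1$, choose $\gamma_{k,j}\in G_k$, $j\in J_k$, by Lemma \ref{generic} with $q=q_{k-1}$, $d=d_k$ and $\ell=5T_k$.

\paragraph{The locally finite group and the shift.} Let $L_k$ be the group of maps $\Z\to G_k$ equal to $1$ outside $[0,n_k)$. Thus $L_0=G_0$. Embed $L_k$ in $L_{k+1}$ by placing a conjugate of $g$ in each cell indexed by $J_{k+1}$:
$$(\iota g)(jn_k+y)=\begin{cases}\gamma_{k+1,j}\,g(y)\,\gamma_{k+1,j}^{-1}&\text{if }j\in J_{k+1},\\1&\text{otherwise,}\end{cases}\qquad0\leq y<n_k .$$
Let $L$ be the increasing union of the $L_k$. The map $\iota$ commutes with any translation that keeps the support of $g$ inside $[0,n_k)$, and $\iota g$ is supported in $[m_{k+1},n_{k+1}-m_{k+1})$. Hence there is an automorphism $\tau$ of $L$ such that, for $g\in L_k$,
$$\tau^z(g)=g(\cdot+z)\quad\text{whenever the right side belongs to }L_k .$$
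Define $\Gamma=L\rtimes\langle t\rangle$ with $tgt^{-1}=\tau(g)$.

Let $K_k(0)\cong G_k$ be the subgroup of $L_k$ supported at $0$, and put $K_k(x)=\tau^{-x}(K_k(0))$ for all $x\in\Z$. For $0\leq x<n_k$, this is the direct factor of $L_k$ at $x$.

\subsection{The Hopf argument}

Fix $k\geq0$ and $x\in[0,n_{k+1})$. Call an element \emph{short} if it has the form $\tau^z(g)$ with $g\in L_k$ and $|z|\leq m_{k+1}$. Short elements belong to $L_{k+1}$. Call $j\in J_{k+1}$ \emph{near} if the cell $[jn_k,(j+1)n_k)$ contains a point $x+z$ with $|z|\leq m_{k+1}$. In that case $K_k(x-jn_k)=\tau^z(K_k(x+z-jn_k))$ consists of short elements.

\begin{proposition}\label{hopf}
Let $j\neq j'$ be near, and let $w$ be a product of at most $2T_{k+1}$ short elements. Then $K_k(x-jn_k)$ and $wK_k(x-j'n_k)w^{-1}$ generate a group containing $K_{k+1}(x)$, and
$$\big\|(1-P_{K_{k+1}(x)})\,P_{K_k(x-jn_k)}\,w\,P_{K_k(x-j'n_k)}\big\|\leq(\rho/4)^{T_{k+1}} .$$
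\end{proposition}

\begin{proof}
Write $K=G_k$, $G=G_{k+1}$, $J=J_{k+1}$, $T=T_{k+1}$ and $\gamma_i=\gamma_{k+1,i}$. Index the points $x+sn_k$ by $s\in\Z$. For $i\in\Z$ and $g\in K$, let $\alpha_i(g)$ be the map on these points given by
$$\alpha_i(g)_s=\gamma_{i+s}\,g\,\gamma_{i+s}^{-1}\ \text{ if }i+s\in J,\qquad\alpha_i(g)_s=1\ \text{ otherwise.}$$
If $\tau^z(g)$ is short and $x+z=in_k+y$ with $0\leq y<n_k$, then the restriction of $\tau^z(g)$ to $x+n_k\Z$ is $\alpha_i(g(y))$. The two subgroups in the statement are supported on $x+n_k\Z$. They are the images of $\alpha=\alpha_j$ and $\beta=w\alpha_{j'}w^{-1}$. Let $S$ be the group they generate, and let $\pi_s:K*K\to G$ be the homomorphism given by the $s$-th components of $\alpha$ and $\beta$.

Call $s$ \emph{full} if $j+s$ and $j'+s$ both lie in $J$. In particular, $0$ is full. For full $s$, after conjugating by $\gamma_{j+s}^{-1}$, the map $\pi_s$ is the inclusion on the first copy of $K$. On the second copy it is conjugation by
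$$c_s=\gamma_{j+s}^{-1}\,w(x+sn_k)\,\gamma_{j'+s}.$$
This is the value of a word of length at most $4T+2\leq5T$. Its content is $-1$ at $j+s$, $+1$ at $j'+s$ and $0$ elsewhere. Comparing it with constant words, Lemma \ref{generic} gives $c_s\notin K$. By Fact 2, $\pi_s$ is onto $G$.

Suppose that two full indices $s\neq s'$ give the same kernel. Then an automorphism $\varphi$ of $G$ fixes $K$ pointwise and sends $c_sgc_s^{-1}$ to $c_{s'}gc_{s'}^{-1}$ for every $g\in K$. Write $\varphi$ as an inner automorphism composed with a field automorphism $\sigma$. Taking traces shows that $\sigma$ fixes $\F_{q_k}$. Since $K$ has trivial centralizer, it follows first that $\varphi=\sigma$, and then that $c_s^\sigma=c_{s'}$. The two words have different contents, so this contradicts Lemma \ref{generic}.

If $s$ is not full, then $\pi_s$ is trivial or is conjugate to one of the two retractions $K*K\to K$. By Fact 3, $S$ is therefore the direct product of one copy of $G$ for each full $s$ and at most two copies of $K$. In particular $S$ contains $K_{k+1}(x)$.

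In this product, $\alpha$ and $\beta$ have the form required by Lemma \ref{angle}, with $D\leq3(|J|d_{k+1}+2)\leq1600T^3$. By \eqref{size} that lemma applies and gives
$$\|P_{\alpha(K)}P_{\beta(K)}-P_S\|\leq(\rho/4)^T .$$
To conclude, note that $wP_{K_k(x-j'n_k)}=P_{\beta(K)}w$ and that $(1-P_{K_{k+1}(x)})P_S=0$.
\end{proof}

\paragraph{Finite generation.} Take $w=1$, $j'=j+1$ and $x=jn_k$, with $j,j+1\in J_{k+1}$. The proposition shows that $K_{k+1}(x)$ lies in the group generated by $K_k(0)$ and $t$. By induction, $\langle G_0,t\rangle$ contains every $K_k(x)$. So $\Gamma=\langle G_0,t\rangle$, and Section 2 applies to $\Gamma$.

\section{Contraction along trajectories}

\subsection{Induction on the scale}

In this subsection the base trajectory $(z_i)$ is fixed.

\paragraph{Active sites.} Put $A_0=\{0\}$ and $A_{k+1}=\{jn_k+y:\ j\in J_{k+1},\ y\in A_k\}$. For $k\geq1$ we have $A_k\subset[m_k,n_k-m_k)$. A \emph{block of level $k$} is an interval of steps of the form $(iT_k,(i+1)T_k]$. For such a block $I$, let $a(I,x)$ be the number of vertical steps $i\in I$ with $x+z_i\in A_k$.

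\paragraph{Losses.} Let $I$ be a block of level $k\geq1$. Let $R(I)$ be the diameter of the set of positions of the base walk during $I$, including the starting position. Let $O(I)$ be the largest number of steps $i\in I$ whose positions $z_i$ lie in one interval of $n_{k-1}$ integers. Define
$$\Delta(I)=T_k\one_{\{R(I)>m_k\}}+O(I)+2^{-b}\frac{T_k}{T_{k-1}}+\sum_{I'}\Delta(I'),$$
where $I'$ runs over the blocks of level $k-1$ in $I$, and $\Delta=0$ at level $0$. Observe that $\Delta(I)$ does not depend on $x$.

\begin{proposition}\label{induction}
If $I$ is a block of level $k$ and $x+z_i\in[0,n_k)$ for all $i\in I$, then
$$\|(1-P_{K_k(x)})\lambda_I\|\leq\rho^{\,a(I,x)-\Delta(I)} .$$
\end{proposition}

\begin{proof}
At level $0$ we have $I=\{i\}$ and $K_0(x)=\tau^{z_i}(G_0)$. The left side vanishes if the step is vertical, and otherwise the right side is $1$.

Assume the statement at level $k$, and let $I$ have level $k+1$. Write $T=T_{k+1}$ and $p=T_{k+1}/T_k$. If $R(I)>m_{k+1}$, the right side is at least $1$ and there is nothing to prove. So assume $R(I)\leq m_{k+1}$. Applying a power of $\tau$, we may suppose that $z_i=0$ for the first step of $I$. Then $x\in[0,n_{k+1})$, and each $\lambda_i$, $i\in I$, is supported on short elements.

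Call a block $I'\subset I$ of level $k$ \emph{admissible} if all the points $x+z_i$, $i\in I'$, lie in a single cell whose index $j(I')$ belongs to $J_{k+1}$. This index is then near. For admissible $I'$, put $P_{I'}=P_{K_k(x-j(I')n_k)}$ and write
$$\lambda_{I'}=P_{I'}\lambda_{I'}+(1-P_{I'})\lambda_{I'} .$$
Expanding $\lambda_I=\prod\lambda_{I'}$ gives at most $2^p$ terms. Each is a product of factors of norm at most $1$. Call $I'$ \emph{marked} in a term if its factor is $P_{I'}\lambda_{I'}$.

\emph{Terms whose marked blocks all have the same index $j$.} We include here the term with no marked block. By induction, such a term has norm at most $\rho^{v}$, where
$$v=\sum_{I'\text{ admissible},\ j(I')\neq j}\big(a(I',x-j(I')n_k)-\Delta(I')\big).$$
We compare $v$ with $a(I,x)$. The admissible blocks of index $j$ contribute at most $O(I)$ to $a(I,x)$. A non-admissible block $I'$ contributes nothing if $k=0$, or if $R(I')\leq m_k$, because $A_k$ stays at distance $m_k$ from the ends of $[0,n_k)$. Otherwise it contributes at most $T_k\leq\Delta(I')$. Hence
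$$v\geq u:=a(I,x)-O(I)-\sum_{I'}\Delta(I') .$$

\emph{Terms with marked blocks $I',I''$ of different indices.} Such a term has the form $B\,P_{I'}\,W\,P_{I''}\,B'$ with $\|B\|,\|B'\|\leq1$. Here $W$ is a signed measure of total variation at most $2^p$, supported on products of at most $T+p\leq2T$ short elements. All the factors are supported in $L_{k+1}$, so they commute with $P_{K_{k+1}(x)}$. By Proposition \ref{hopf}, the product of this term with $1-P_{K_{k+1}(x)}$ has norm at most $2^p(\rho/4)^T$.

Since $p\leq T$ and $u\leq T$, adding all the terms gives
$$\|(1-P_{K_{k+1}(x)})\lambda_I\|\leq2^p\rho^u+4^p(\rho/4)^T\leq(2^p+1)\rho^u\leq4^p\rho^u=\rho^{\,u-2^{-b}p}.$$
The last exponent is $a(I,x)-\Delta(I)$.
\end{proof}

\subsection{Typical trajectories}

\begin{lemma}\label{typical}
If $b$ is large enough, then for all large $k$ the following holds with probability at least $1/6$. The block $I=(0,T_k]$ satisfies $R(I)\leq m_k$, and
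$$a(I,x)-\Delta(I)\geq T_k/10\qquad\text{for all }x\in[m_k,n_k-m_k).$$
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants. For a block $I'$ of level $l\geq1$, let $V(I')$ be the number of pairs $(i,i')$ of steps of $I'$ with $z_i=z_{i'}$. Since $\Prob(z_i=z_{i'})\leq C(1+|i-i'|)^{-1/2}$, we have $\E V(I')\leq CT_l^{3/2}$. By Cauchy--Schwarz, the number of steps of $I'$ spent in a finite set $F\subset\Z$ is at most $(|F|\,V(I'))^{1/2}$. Therefore
$$\E\,O(I')\leq C\big(n_{l-1}T_l^{3/2}\big)^{1/2}=Cr_l^{-1/2}T_l .$$
Doob's inequality gives $\E R(I')^2\leq CT_l$, so $\Prob(R(I')>m_l)\leq Cr_l^{-2}$. Write $T=T_k$. Summing over all blocks contained in $I$, we get
\begin{equation}\label{loss}
\E\Delta(I)\leq T\sum_{l=1}^k\big(Cr_l^{-1/2}+2^{-b}/T_{l-1}\big)\leq C2^{-b}T .
\end{equation}

Let $N_+$ and $N_-$ be the numbers of vertical steps of $I$ with $z_i\geq0$ and with $z_i\leq0$. Suppose that $R(I)\leq m_k$ and let $x\in[m_k,n_k-m_k)$. Since $n_k\geq4m_k$, one of the intervals $[x,x+m_k]$ and $[x-m_k,x]$ lies in $[m_k,n_k-m_k)$. There $A_k$ coincides with the periodic set $A_{k-1}+n_{k-1}\Z$. The complement of this set has density at most $\sum_l2/r_l\leq4^{-b}$. So, for all such $x$ at once,
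$$a(I,x)\geq\min(N_+,N_-)-Y,\qquad Y=\big(4^{-b}(R(I)+2n_{k-1})\,V(I)\big)^{1/2}.$$
As $n_{k-1}\leq\sqrt T$, Cauchy--Schwarz gives $\E Y\leq C2^{-b}T$.

By the arcsine law \cite{EK}, the proportion of time that $(z_i)$ spends on the positive side converges in law to a variable $\xi$ with $\Prob(\xi\leq s)=\frac2\pi\arcsin\sqrt s$. The time spent at $0$ is $o(T)$ in probability. Given the past, each step is vertical with probability $1/2$. Thus $N_\pm$ differs from half the time spent on the corresponding side by a martingale of variance at most $T$. Since $\Prob(1/3\leq\xi\leq2/3)>1/5$, for large $k$ we have $\min(N_+,N_-)\geq T/7$ with probability at least $1/5$.

By \eqref{loss} and Markov's inequality, $\Delta(I)+Y\leq T/7-T/10$ outside an event of probability $C2^{-b}$. This inequality also forces $R(I)\leq m_k$. It remains to choose $b$ with $C2^{-b}\leq1/5-1/6$.
\end{proof}

\paragraph{End of the proof of the Main Theorem.} Take $b\geq4$ as in Lemma \ref{typical}, and let $\Gamma$ be the group of Section 4. For $k\geq1$ put
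$$H_k=\prod_{m_k\leq x<n_k-m_k}K_k(x).$$
This group contains $L_{k-1}$, so the $H_k$ exhaust $L$. By \eqref{size}, $|H_k|\geq q_k\geq e^{2T_k}$.

On the event of Lemma \ref{typical}, Proposition \ref{induction} applies to $I=(0,T_k]$ and to every $x$ in this product. Since $P_{H_k}$ is the product of the commuting projections $P_{K_k(x)}$,
$$\|(1-P_{H_k})\lambda_I\|\leq\sum_x\|(1-P_{K_k(x)})\lambda_I\|\leq n_k\,\rho^{T_k/10}.$$
We have $n_k\leq T_k^{3/2}$ and $\rho^{1/10}\leq e^{-2}$, so the right side is at most $e^{-T_k}$ for large $k$. The hypotheses of Proposition \ref{criterion} are satisfied, and the theorem follows.\hfill$\square$

\end{document}
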